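\documentclass[a4paper,conference]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathsf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\done}{\hfill$\square$\smallskip}

\begin{document}

\title{$H$-theorems for Ulam's Redistribution Problem\\ beyond Beta Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $H$-theorem for Ulam's redistribution of energy problem was derived for symmetric beta laws, whose steady state remains factorized after a collision. We prove two $H$-theorems that do not need this factorization. In both, $H$ is minus the relative entropy with respect to the steady state. For every locally bounded redistribution density with power-law endpoints, $H$ grows strictly after finitely many steps. This holds, in particular, for all initial distributions with a finite logarithmic moment and a finite variance different from the stationary one. For all laws close enough to a beta law, $H$ grows at every step on distributions of bounded variance. In both cases the gain per step is at least a constant times the squared Hellinger distance to the steady state.
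\end{abstract}

\section{Introduction}

In Ulam's redistribution of energy problem a large population of particles is split at random into pairs, each pair shares its total energy according to a fixed law, and the procedure is repeated. Ulam expected the energy distribution to forget its initial shape, and Blackwell and Mauldin confirmed this \cite{BM}. The same rule later became a model of money exchange \cite{LR,BT}.

Let the fraction $\xi$ received by a particle have a density $D(t)=D(1-t)$ on $(0,1)$. One step sends $p$ to
\begin{equation}\label{map}
p'(x)=\iint_{u+v>x}\frac{du\,dv}{u+v}\,D\Big(\frac{x}{u+v}\Big)p(u)p(v).
\end{equation}
This is the law of $\xi(X+Y)$, where $X,Y\sim p$ and all three variables are independent. The mean is conserved. Among distributions on $[0,\infty)$ with a given finite positive mean there is exactly one steady state $p_*$, and the iterates $p_n$ of any such distribution converge weakly to it \cite{DL}.

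For the uniform law the Boltzmann entropy $S(p)=-\int p\ln p$ increases \cite{LR,A1}. Apenko \cite{A2} extended this to the beta laws
$$
\beta(t)=[t(1-t)]^{a-1}/B(a,a),\qquad a>0,
$$
for which $S(p)+(a-1)\int p\ln x$ increases. Up to a constant, his functional is
\begin{equation}\label{H}
H(p)=S(p)+\int p\ln p_*=-\int p\ln\frac{p}{p_*}.
\end{equation}
The proof works because two independent particles in the steady state stay independent after they collide. By Lukacs' theorem \cite{Lu} this happens only for beta laws.

Later $H$-theorems for directed markets \cite{A3}, bounded energies \cite{LBPV} and irreversible collision kernels \cite{BB} rely on the same two particle factorization. Without it, \cite{A3} obtains a Clausius-type inequality that does not imply monotonicity. Suitable Fourier distances contract in general exchange models \cite{MT}, but they are not entropies. Monotonicity of the relative entropy without factorization was suggested for granular gases, largely on numerical grounds \cite{MPV,GS}.

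We ask whether (\ref{H}) can be proved to grow when $D$ is not a beta law. We call $D$ a \emph{power law} if it is locally bounded on $(0,1)$ and comparable to $t^{a-1}$ near $0$. Equivalently, for some $a>0$ and $A\ge2$,
\begin{equation}\label{class}
D\le A\beta\ \text{ on }(0,1),\qquad D\ge\beta/A\ \text{ on }(0,1/A).
\end{equation}
This class contains all positive continuous symmetric densities on $[0,1]$ and all finite mixtures of beta laws. No smoothness is required, and $D$ may vanish in the middle of the interval. Theorem~\ref{late} gives an $H$-theorem at all late steps for the whole class. Theorem~\ref{near} gives one at all steps for a neighbourhood of each beta law.

\section{Two particle evolution}

We write $K(\cdot\|\cdot)$ for relative entropy and put
$$
K(p)=-H(p),\qquad d(p)^2=\int(\sqrt p-\sqrt{p_*})^2.
$$
Data processing gives $K(p')\le2K(p)$ and $d(p')^2\le2d(p)^2$. The symbol $\E$ denotes expectation, over $\xi$ unless stated otherwise. Positive constants $c,C$ may change from line to line, and $\asymp$ means that a ratio lies between two of them.

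The steady state is not explicit, but it is comparable to a gamma density. The proof is in the Appendix.

\begin{lemma}\label{tail}
Assume (\ref{class}) and let $p_*$ have mean one. There is $\theta\asymp1$ such that $p_*(x)\asymp x^{a-1}e^{-\theta x}$ for all $x>0$. The constants depend only on $a$ and $A$.
\end{lemma}

Since $H$ and $d$ do not depend on the unit of energy, we take $\theta=1$ in the proofs. The mean is then $\mu\asymp1$. Put
$$
\gamma(x)=x^{a-1}e^{-x}/\Gamma(a),\quad \gamma_2=\gamma*\gamma,\quad R=p_**p_*,
$$
and $q=p_*/\gamma$, $\bar q=R/\gamma_2$. With $s=x+y$ we have $\gamma(x)\gamma(y)=\beta(x/s)\gamma_2(s)/s$. Hence
\begin{align}
\bar q(s)&=\int_0^1q(ts)\,q((1-t)s)\,\beta(t)\,dt,\label{qbar}\\
q(x)&=\int_0^\infty\frac{D}{\beta}\Big(\frac{x}{x+y}\Big)\bar q(x+y)\,\gamma(y)\,dy.\label{q}
\end{align}

Following \cite{A1,A2}, consider the distribution of a pair before and after its collision:
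$$
f(x,y)=p(x)p(y),\qquad f'(x,y)=D(x/s)\,(p*p)(s)/s.
$$
Both marginals of $f'$ equal $p'$. In the steady state $f'_*$ may differ from $f_*$, but Lemma~\ref{tail} gives
\begin{equation}\label{rho}
\rho=\frac{f'_*}{f_*}=\frac{D}{\beta}\Big(\frac xs\Big)\frac{\bar q(s)}{q(x)q(y)}\le C.
\end{equation}
This bound will replace factorization.

Let $\langle\cdot\rangle$ be the average over $f_*$ and $\|\cdot\|$ the norm of $L^2(p_*)$. Put $Mw(s)=\E w(\xi s)$ and $\tilde v(x,y)=v(x)+v(y)$. The linearization $L$ of (\ref{map}) is defined by
\begin{equation}\label{L}
\int w\,(Lv)\,p_*=\langle\tilde v\,Mw\rangle .
\end{equation}

For $D=\beta$ these operators are diagonal in Laguerre polynomials, as is classical for Maxwell-type models \cite{Er}. Indeed,
$$
M_\beta L_k^{(a-1)}=\frac{(a)_k}{(2a)_k}L_k^{(2a-1)},
$$
where $(a)_k$ is the rising factorial. Thus $M_\beta:L^2(\gamma)\to L^2(\gamma_2)$ has squared singular values $(a)_k/(2a)_k\to0$ and is compact. Moreover $L=2M_\beta^*M_\beta$ has eigenvalue $2$ on constants, $1$ on $x-a$, and eigenvalues in $(0,1)$ on all other Laguerre polynomials.

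For a power law $0\le M\le AM_\beta$. A positive operator between $L^2$ spaces that is dominated by a compact one is compact \cite{DF}. So $M$ is compact too.

We now split the entropy gain into three terms. Suppose $K(p)<\infty$ and put
\begin{gather*}
u=p'/p_*,\qquad U=f/f_*,\qquad \phi(u)=u\ln u-u+1,\\
g=\max(\ln u,-2),\qquad \bar g=2Mg(x+y).
\end{gather*}
The two particle description gives $\langle(U-1)\bar g\rangle=2\int g(u-1)p_*$. Also $\langle U\ln U\rangle=2K(p)$ and $\int\phi(u)p_*=K(p')$. Therefore
\begin{equation}\label{split}
H(p')-H(p)=I_1+I_2-I_3,
\end{equation}
where
\begin{gather*}
I_1=\int[g(u-1)-\phi(u)]\,p_*,\\
I_2=\tfrac12\big\langle e^{\bar g}\phi(Ue^{-\bar g})\big\rangle,\qquad
I_3=\tfrac12\big\langle e^{\bar g}-1-\bar g\big\rangle .
\end{gather*}
The first integrand equals $u-1-\ln u$ for $u\ge e^{-2}$ and exceeds $2(1-e^{-2})-1>0$ otherwise. So all three integrands are nonnegative. Finiteness of $I_3$ follows from (\ref{jensen}) and (\ref{Q}) below.

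One cannot simply expand (\ref{split}) to second order, since a few very energetic particles may carry most of $K(p)$. This is the obstacle familiar from \cite{BC}. However, the only negative term, $-I_3$, is compact in the variables
$$
h=\sqrt{p/p_*}-1,\qquad h'=\sqrt u-1 .
$$
This leads to our main inequality.

\begin{lemma}\label{main}
Let $D_j$ and $D$ satisfy (\ref{class}) with the same $a,A$. Suppose that $\sup|D_j-D|/\beta\to0$ and that the steady states of $D_j$ converge in $L^1$ to that of $D$. Let $K(p_j)<\infty$ and $0<\delta_j=d(p_j)\to0$, where quantities with index $j$ are computed for $D_j$.

Then, along a subsequence, $h_j/\delta_j$ and $h'_j/\delta_j$ converge weakly in $L^2(\gamma)$ to functions $v$ and $v'=Lv$, with $\|v\|\le1$ and $\int vp_*=0$, and
\begin{equation}\label{key}
\liminf_j\frac{H(p_j')-H(p_j)}{\delta_j^2}\ge1+\|v\|^2-2\|Lv\|^2 .
\end{equation}
Here $L$ and the norms refer to the limit law $D$.
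\end{lemma}

\emph{Proof.} We drop the index $j$. The steady states are uniformly comparable to $\gamma$ and converge in measure. So convergence may be understood with respect to $\gamma$ or $\gamma\otimes\gamma$, and the weights pass to the limit. Also $M_j\to M$ in operator norm.

We have $\|h\|=\delta$, $\|h'\|^2\le2\delta^2$ and $\int hp_*=-\delta^2/2$. This gives the weak limits, $\|v\|\le1$ and $\int vp_*=0$. Next,
\begin{equation}\label{sqrtU}
\sqrt U-1=\tilde h+h(x)h(y),
\end{equation}
and the last term has norm $\delta^2$. For bounded $w$, divide the identity $\int w(u-1)p_*=\langle(U-1)Mw\rangle$ by $2\delta$ and pass to the limit. The result is (\ref{L}) with $v'$ in place of $Lv$. Thus $v'=Lv$ and
\begin{equation}\label{cross}
\langle\tilde v\,Mv'\rangle=\|v'\|^2.
\end{equation}

Consider $I_3$. The ratio $g/h'$ is bounded and tends to $2$ in measure, so $g/\delta\to2v'$ weakly. Compactness of $M$ gives $\bar g/\delta\to4Mv'$ strongly. Since $e^{g/2}\le1+|h'|$, Jensen's inequality and the symmetry of $D$ give
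\begin{align}
e^{\bar g/2}&\le\E\big[e^{g(\xi s)/2}e^{g((1-\xi)s)/2}\big]\nonumber\\
&\le1+2M|h'|+Q,\label{jensen}
\end{align}
where $Q(s)=\E|h'(\xi s)h'((1-\xi)s)|$. By (\ref{rho}),
\begin{equation}\label{Q}
\langle Q^2\rangle\le\iint h'(x)^2h'(y)^2f'_*\le C\delta^4 .
\end{equation}
In the other direction, $e^{\bar g/2}-1\ge\bar g/2\ge-CM|h'|$. Hence
$$
|e^{\bar g/2}-1|\le CM_\beta|h'|+Q .
$$
After division by $\delta$ the right side is relatively compact in $L^2$. So $(e^{\bar g/2}-1)^2/\delta^2$ is uniformly integrable, and convergence in measure yields
\begin{equation}\label{strong}
(e^{\bar g/2}-1)/\delta\to2Mv'\quad\text{in }L^2 .
\end{equation}
Because $\bar g\ge-4$, we have $e^{\bar g}-1-\bar g\le C(e^{\bar g/2}-1)^2$. The same uniform integrability then gives
\begin{equation}\label{I3}
I_3/\delta^2\to4\langle(Mv')^2\rangle .
\end{equation}

For $I_1$ and $I_2$ we use the following fact. If $w_j\to w$ weakly in $L^2$, and $b_j\ge b_0\in\{0,1\}$ with $b_j\to2$ in measure, then
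\begin{equation}\label{lsc}
\liminf\int b_jw_j^2\ge2\int w^2+b_0\liminf\int(w_j-w)^2 .
\end{equation}
To prove it, replace $b_j$ by $\min(b_j,2)$ and expand $w_j^2$ around $w$. The cross term vanishes because $b_jw\to2w$ strongly.

The integrand of $I_1$ is $b\,h'^2$ with $b\ge0$ and $b\to2$ in measure. Hence
\begin{equation}\label{I1}
\liminf I_1/\delta^2\ge2\|v'\|^2 .
\end{equation}
The ratio $\phi(z)/(\sqrt z-1)^2$ is at least $1$ and tends to $2$ as $z\to1$. So (\ref{lsc}) applies to $2I_2/\delta^2$ with $b_0=1$ and $w_j=(\sqrt U-e^{\bar g/2})/\delta$. By (\ref{sqrtU}) and (\ref{strong}), $w=\tilde v-2Mv'$ and $\langle(w_j-w)^2\rangle\to2(1-\|v\|^2)$. Thus
\begin{equation}\label{I2}
\liminf I_2/\delta^2\ge\langle(\tilde v-2Mv')^2\rangle+1-\|v\|^2 .
\end{equation}
Insert (\ref{I3}), (\ref{I1}) and (\ref{I2}) in (\ref{split}). Using $\langle\tilde v^2\rangle=2\|v\|^2$ and (\ref{cross}), we obtain (\ref{key}). \done

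The right side of (\ref{key}) is the linearized entropy gain $2(\|v\|^2-\|Lv\|^2)$ plus the defect $1-\|v\|^2$. The part of a perturbation that is lost in the weak limit therefore always helps.

\section{$H$-theorem for power laws}

Write $\hat p(z)=\int e^{-zx}p(dx)$ for the Laplace transform.

\begin{theorem}\label{late}
Let $D$ be a power law. Let $p$ be a distribution on $(0,\infty)$ with mean one and $\int|\ln x|\,p(dx)<\infty$. Suppose that for some $\alpha>1$ and $b\ne0$
\begin{equation}\label{nondeg}
\hat p(z)-\hat p_*(z)\sim bz^\alpha\qquad(z\downarrow0),
\end{equation}
and put $\lambda=2\E\xi^\alpha<1$. Then $H(p_n)$ is finite for $n\ge1$, tends to $0$, and satisfies
\begin{equation}\label{gain}
\liminf_{n\to\infty}\frac{H(p_{n+1})-H(p_n)}{d(p_n)^2}\ge\min(1,\,2-2\lambda^2).
\end{equation}
In particular $H(p_{n+1})>H(p_n)$ for all large $n$.
\end{theorem}

Condition (\ref{nondeg}) holds with $\alpha=2$ whenever $p$ has a finite variance different from that of $p_*$. It also holds for every $p\ne p_*$ with all moments finite: $p_*$ is determined by its moments by Lemma~\ref{tail}, and $\alpha$ is the order of the first moment that differs. Pareto tails of index $\alpha\in(1,2)$ satisfy it as well. The initial distribution need not have a density.

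\emph{Proof.} We first show that $K(p_n)\to0$. Weak convergence of $p_n$ implies $L^1$ convergence, because $\ln\xi$ has a density and translations are continuous in $L^1$. So $d(p_n)\to0$ and $\tau_n=\int(p_n*p_n-R)_+\to0$.

By Lemma~\ref{tail} and (\ref{class}), the law of $\xi s$ has relative entropy at most $C(1+s+\ln^-s)$, where $\ln^-s=\max(-\ln s,0)$. Convexity gives $K(p_1)<\infty$, and so $K(p_n)<\infty$ for $n\ge1$.

Split $p_n*p_n$ into $\min(p_n*p_n,R)$ and $(p_n*p_n-R)_+$. The normalized image of the first part is at most $p_*/(1-\tau_n)$. Convexity therefore gives
$$
K(p_{n+1})\le\tau_n+C\int(1+s+\ln^-s)(p_n*p_n-R)_+\,ds .
$$
The two densities have equal masses and means. So the part with $1+s$ equals $\int(1+s)(R-p_n*p_n)_+$, which tends to zero by dominated convergence.

For any $W>0$ we have $\ln^-(X+Y)\le W+\mathbf 1_{X<e^{-W}}\ln^-Y$. The entropy inequality gives
$$
\frac a2\int p_n\ln^-x\le K(p_n)+\ln\int\max(1,x^{-a/2})\,p_* .
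$$
So the part with $\ln^-s$ is at most
$$
W\tau_n+C(1+K(p_n))\int_0^{e^{-W}}p_n .
$$
Since $W$ is arbitrary, $K(p_{n+1})\le o(1)(1+K(p_n))$. Hence $K(p_n)\to0$.

Next we find the direction from which $p_n$ approaches $p_*$. Put $\Delta_n=\hat p_n-\hat p_*$ and $m_n=(\hat p_n+\hat p_*)/2$. Then
$$
\Delta_{n+1}(z)=2\E[\Delta_n(\xi z)\,m_n(\xi z)].
$$
Let $\pi_k$ be the product of the first $k$ of a sequence of independent variables with density $2t^\alpha D(t)/\lambda$. Iterating, and averaging over these variables, we get
$$
\frac{\Delta_n(z)}{\lambda^nz^\alpha}=\E\bigg[\frac{\Delta_0(\pi_nz)}{(\pi_nz)^\alpha}\prod_{k=1}^nm_{n-k}(\pi_kz)\bigg].
$$
The first factor is bounded and tends to $b$. Also $e^{-\mu y}\le m_n(y)\le1$, $m_n\to\hat p_*$, and $\sum\pi_k<\infty$ almost surely. By dominated convergence the right side tends to $b\,\E\prod_{k\ge1}\hat p_*(\pi_kz)\ne0$. Consequently $d(p_n)>0$ for large $n$, and
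\begin{equation}\label{ratio}
\Delta_{n+1}(z)/\Delta_n(z)\to\lambda\qquad(z>0).
\end{equation}

Apply Lemma~\ref{main}, with $D_j=D$, to a subsequence that realizes the lower limit in (\ref{gain}). Along it, $\Delta_n/d(p_n)$ and $\Delta_{n+1}/d(p_n)$ converge to the Laplace transforms of $2vp_*$ and $2v'p_*$. By (\ref{ratio}), $v'=\lambda v$. The right side of (\ref{key}) is then $1+(1-2\lambda^2)\|v\|^2$. Since $0\le\|v\|\le1$, this proves (\ref{gain}). \done

\section{$H$-theorem for nearly beta laws}

Close to a beta law no waiting time is needed, and the initial distribution may be far from the steady state.

\begin{theorem}\label{near}
For all $a>0$ and $V>1$ there are $\eta,c>0$ with the following property. If $D$ is a symmetric density with $|D/\beta-1|\le\eta$ on $(0,1)$, then
\begin{equation}\label{all}
H(p')-H(p)\ge c\,d(p)^2
\end{equation}
for every density $p$ with mean one, $\int x^2p\le V$ and $H(p)>-\infty$.
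\end{theorem}

The second moment evolves by $m\mapsto2\E\xi^2\,(m+1)$, so it moves monotonically towards its stationary value. For $\eta\le1/2$ that value is bounded in terms of $a$. After enlarging $V$ if necessary, (\ref{all}) thus holds at every step of the evolution.

\emph{Proof.} Otherwise there are laws with $D_j/\beta\to1$ uniformly and densities $p_j$ as in the statement such that
\begin{equation}\label{contra}
H(p_j')-H(p_j)<\delta_j^2/j,\qquad\delta_j=d(p_j).
\end{equation}
Necessarily $\delta_j>0$. Choose units with $\theta_j=1$. The second moments of $p_j$ remain bounded.

Any weak limit of the steady states is stationary for $\beta$, so it is a gamma density of shape $a$. It is comparable to $\gamma$ by Lemma~\ref{tail}, and hence equals $\gamma$. Thus $\bar q_j\to1$ weak-$*$ in $L^\infty$. The translates of $\gamma$ over a bounded range form a compact set in $L^1$. So (\ref{q}) gives $q_j\to1$ uniformly on each interval $(0,W]$, and (\ref{qbar}) gives the same for $\bar q_j$. By (\ref{rho}), $\ln\rho_j$ is uniformly bounded and tends to zero uniformly on $\{x+y\le W\}$.

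Since $f'/f'_*=(p*p)/R$ depends only on the total energy,
\begin{align*}
2K(p)&=K(f\|f')+K(p*p\|R)+\iint f\ln\rho,\\
2K(p')&\le K(f'\|f_*)=K(p*p\|R)+\iint f'\ln\rho .
\end{align*}
Subtracting, we obtain Apenko's inequality \cite{A2} with its dissipation term retained:
$$
2[H(p')-H(p)]\ge K(f\|f')+\iint(f-f')\ln\rho .
$$
Both $f_j$ and $f'_j$ give mass at most $C/W$ to $\{x+y>W\}$, so the last integral tends to zero. By (\ref{contra}), $K(f_j\|f'_j)\to0$. Pinsker's inequality then gives $p_j-p'_j\to0$ in $L^1$.

Every weak limit of $p_j$ is therefore stationary for $\beta$. It has mean $a$ because the second moments are bounded, so it equals $\gamma$. As in the previous section, $p'_j\to\gamma$ in $L^1$. Hence $\delta_j\to0$.

Now Lemma~\ref{main} applies with $D=\beta$. Together with (\ref{contra}) it gives
$$
(1-\|v\|^2)+2(\|v\|^2-\|Lv\|^2)\le0 .
$$
Since $v$ is orthogonal to constants, both terms are nonnegative, and so both vanish. The spectrum of $L$ forces $v=\pm(x-a)/\sqrt a$. Also $h_j/\delta_j\to v$ strongly, because $\|v\|=1$.

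On the other hand, $p_j$ and its steady state $p_{*j}$ have equal means:
$$
\int\frac{h_j}{\delta_j}\,(2x+xh_j)\,p_{*j}=0 .
$$
The functions $xh_j$ tend to zero in measure and are bounded in $L^2$ by the second moment bound. So they tend to zero weakly. In the limit $\int xv\gamma=0$, which contradicts the form of $v$. \done

\section{Conclusions}

Two particle factorization is not necessary for an $H$-theorem in Ulam's problem. The functional (\ref{H}), which reduces to Apenko's for beta laws, eventually grows strictly for every power law and every initial distribution covered by Theorem~\ref{late}. For an open set of laws around each beta law it grows at every step when the variance is bounded. In both cases the limit may be a non-equilibrium steady state in which each collision creates correlations. It is enough that these correlations are bounded as in (\ref{rho}).

The waiting time in Theorem~\ref{late} and the constants in Theorem~\ref{near} come from compactness and are not explicit. We make no claim about the first steps for laws far from beta, or about laws with atoms or without power-law endpoints.

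\section*{Appendix: proof of Lemma~\ref{tail}}

All constants depend only on $a$ and $A$. In arguments by contradiction, $D$ may vary along the sequence within the class (\ref{class}). Put
$$
F(z)=\int e^{zx}p_*,\qquad\text{so that}\quad F(z)=\E F(\xi z)^2,
$$
and let $\theta=\sup\{z:F(z)<\infty\}$. Let $F_n$ be the same transform for the iterates of the point mass at the mean. For $z\ge0$, Jensen's inequality and induction give $F_n\le F$, while weak convergence gives $F\le\liminf F_n$.

\smallskip\emph{1. The real axis.}
We have $2\E\xi^2\le1-c$. By Taylor expansion, for a large constant $N$ the function $B(z)=e^{z+Nz^2}$ satisfies $\E B(\xi z)^2\le B(z)$ on $[0,c]$. (Such supersolutions are standard, see \cite{Ro}.) So $F\le B$ there. Hence $\theta\ge c$ and the second moment is bounded.

For $0<z<z'$, the event $\xi\ge z/z'$ gives
$$
F(z')\ge c(1-z/z')^aF(z)^2 .
$$
Fix $u\in(0,1)$ and put
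$$
z_k=\frac{z}{1-u+2^{-k}u},\qquad y_k=c\,(2^{-k-2}u)^aF(z_k).
$$
Then $y_{k+1}\ge y_k^2$. If $z<(1-u)\theta$, the $y_k$ are bounded, so $y_0\le1$ and $F(z)\le Cu^{-a}$. With $u=1/2$ and $F(z)\ge e^z$ this gives $\theta\le C$. From now on take units with $\theta=1$. We have shown that $F(1-\eps)\le C\eps^{-a}$.

Define $\eps'$ by $1-\eps'=\xi(1-\eps)$. For $\eta>0$ and $-\eta\le\eps\le1/2$ we have $\max(\eps',\eta)\ge c(\eta+1-\xi)$. Therefore
\begin{equation}\label{mom}
\E\max(\eps',\eta)^{-b}\le C_b\,\eta^{a-b}\qquad(b>a).
\end{equation}

Suppose $F(1-\eta)\le(N\eta)^{-a}$ for some $\eta\in(0,1]$ and a large $N$. Then $N\eta\le1$, and $F(1-\eps')\le C\max(\eps',N\eta)^{-a}$ for $\eps'\ge\eta$. Take $\eps=-\eta$ and split the recursion for $F_n$ at $\eps'=\eta$. By (\ref{mom}), the numbers $y_n=\eta^aF_n(1+\eta)$ satisfy
$$
y_0\le CN^{-a},\qquad y_{n+1}\le CN^{-a}+Cy_n^2 .
$$
For large $N$ they stay bounded, so $F(1+\eta)<\infty$. This contradicts $\theta=1$. Thus, for $0<\eps\le1$,
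\begin{equation}\label{real}
F(1-\eps)\asymp\eps^{-a},\qquad F'(1-\eps)\le C\eps^{-a-1},
\end{equation}
where the second bound follows from $x\le2e^{\eps x/2}/\eps$.

\smallskip\emph{2. Scaling limits.}
Let $\eps_j\to0$. The function $\eps_j^aF(1-\eps_jw)$ is the Laplace transform of the density $y^{a-1}q(y/\eps_j)/\Gamma(a)$. Along a subsequence these densities converge vaguely to a measure $\nu$. The transforms converge locally uniformly on $\operatorname{Re}w>0$ to its transform $G$, and $G(w)\asymp w^{-a}$ for $w>0$.

So $\nu$ has no atom at $0$ but charges every neighbourhood of $0$. It cannot be carried by a coset of $2\pi\mathbb Z$, and hence $|G(w-i)|<G(w)$ for $w>0$.

\smallskip\emph{3. Off the real axis.}
For $\kappa>0$ put
$$
\chi(\eps)=\big|F\big((1-\eps)(1+i\kappa)\big)\big|\big/F(1-\eps)\le1 .
$$
Step 2 and a subsequence argument give a small $\kappa_0$ such that $\chi\le1-c$ on $[\kappa,3\kappa]$ whenever $\kappa\le\kappa_0$.

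Consider the increasing Markov chain $\eps\to\eps'$ in which the law of $\xi$ is reweighted by $F(1-\eps')^2/F(1-\eps)$. Denote its law and mean by $\mathbf P,\mathbf E$. The equation for $F$ gives $\chi(\eps)\le\mathbf E\chi(\eps')^2$. For $\eps<\eta\le\kappa_0$, with $\kappa_0$ small, (\ref{class}), (\ref{mom}) and (\ref{real}) give
\begin{gather*}
\mathbf P(\eps'\ge\eta)\le C(\eps/\eta)^a,\\
\mathbf P(\eta\le\eps'\le3\eta)\ge c(\eps/\eta)^a .
\end{gather*}
So the chain leaves $(0,\kappa)$ almost surely, and lands in $[\kappa,3\kappa]$ with probability at least $c$. Along the chain $\chi$ is a bounded submartingale. Hence $\chi\le1-c$ on $(0,\kappa]$.

Let $\omega(\sigma)$ be the supremum of $\chi(\eps)$ over $\eps\le\sigma\kappa$, $\kappa\le\kappa_0$ and all $D$ in the class. For $\sigma<\sigma'\le1$,
$$
\omega(\sigma)\le\omega(\sigma')^2+C(\sigma/\sigma')^a .
$$
Thus $\omega(0+)\le\omega(0+)^2$ and $\omega(0+)<1$, so $\omega(0+)=0$.

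Now let $\psi(\eps)=|F'((1-\eps)(1+i\kappa))|\le C\eps^{-a-1}$. For $\eps_0>0$ let $N$ be the supremum of $\eps^{a/2}\psi(\eps)$ on $[\eps_0,\sigma\kappa]$, which is finite. Use $F'(z)=2\E[\xi F(\xi z)F'(\xi z)]$ and split at $\eps'=\sigma\kappa$. On that interval (\ref{mom}) gives
$$
\psi(\eps)\le C\omega(\sigma)N\eps^{-a/2}+C(\sigma\kappa)^{-a-1}.
$$
Fix $\sigma$ with $C\omega(\sigma)\le1/2$. Then $N\le C\kappa^{-1-a/2}$, whatever $\eps_0$ is. For $0<\eps\le1/2$ and $|\tau|\le\kappa_0/2$ we conclude that
\begin{equation}\label{complex}
|F'(1-\eps+i\tau)|\le C\eps^{-a-1}(1+|\tau|/\eps)^{-1-a/2}.
\end{equation}

\smallskip\emph{4. Local averages.}
Let $k\ge0$ be the Fej\'er kernel of mass one whose Fourier transform $\tilde k$ is supported in $[-\kappa_0/2,\kappa_0/2]$. Fourier inversion gives
\begin{multline}\label{fejer}
\frac1{\Gamma(2a)}\int_0^\infty k(x-s)(\eps s)^{2a}e^{-\eps s}\bar q(s)\,ds\\
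=\frac{\eps^{2a}}{\pi}\int\tilde k(\tau)e^{-i\tau x}(FF')(1-\eps+i\tau)\,d\tau .
\end{multline}
The right side is bounded, by (\ref{real}) and (\ref{complex}). Taking $\eps=1/x$ we get
\begin{equation}\label{local}
\int_x^{x+1}\bar q\le C\qquad(x\ge2).
\end{equation}

\smallskip\emph{5. The upper bound.}
We start from
\begin{gather}
xp_*(x)=\E[(x/\xi)R(x/\xi)],\label{mult}\\
sR(s)\le4\int_0^{s/2}p_*(y)\,(s-y)p_*(s-y)\,dy .\label{add}
\end{gather}
By (\ref{add}) and Minkowski's inequality, $\|sR\|_m\le4\|xp_*\|_m$ in $L^m(dx/x)$. The function $tD(t)$ is bounded in $L^{m_0}(dt/t)$ for some $m_0>1$. So Young's inequality applied to (\ref{mult}) lowers $1/m$ by a fixed amount. Starting at $m=1$, finitely many steps give $xp_*(x)\le C$.

Let $\Pi(x)=\int_0^xp_*$. Then $\Pi(x)\le\Pi(\sqrt x)^2+Cx^{a/2}$. Hence $J(x)=\Pi(x)+2x^{a/8}$ obeys $J(x)\le J(\sqrt x)^2$ for small $x$. The second moment bound gives $J\le1-c$ near $0$. It follows that $\Pi(x)\le Cx^b$ for some $b>0$, and by (\ref{add}), $sR(s)\le C\min(s^b,1)$.

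For $b\ne a$, such a bound and (\ref{mult}) imply $xp_*(x)\le Cx^{\min(a,b)}$. Then (\ref{add}) returns the bound on $sR$ with exponent $2\min(a,b)$. Finitely many repetitions give $xp_*(x)\le C\min(x^a,1)$. Thus $Z(x)=\sup_{(0,x]}q$ satisfies $Z(x)\le Ce^x$.

For $s\ge2$, (\ref{real}) gives $\int_0^se^xp_*\le Cs^a$. By (\ref{qbar}),
$$
\bar q(s)\le2Z(s)\int_0^{1/2}q(ts)\beta(t)\,dt\le CZ(s).
$$
In (\ref{q}), use this bound for $y\le\eta$ and (\ref{local}) for $y>\eta$. We get $Z(x)\le C_\eta+C\eta^aZ(x+1)$. Choose $\eta$ with $C\eta^a\le e^{-2}$ and iterate. Since $Z(x)\le Ce^x$, this yields $q\le C$, and hence $\bar q\le C$.

\smallskip\emph{6. The lower bound.}
Suppose $q_j(x_j)\to0$. Assume first that $x_j\le x_0$, with $x_0\ge1$. By (\ref{class}) and (\ref{q}), $\bar q_j\to0$ locally in $L^1$ on $((A+1)x_0,\infty)$. Since $\bar q_j\le C$, we get $\limsup_jF_j(1-\eps)^2\le e^{(A+1)x_0}$ for every $\eps>0$, where $F_j$ now denotes $F$ for $D_j$. This contradicts (\ref{real}).

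So assume $x_j\to\infty$, and take the scaling limit $\nu$ with $\eps_j=1/x_j$. It has a density $n(y)\le Cy^{a-1}$. By (\ref{complex}), $G'$ is integrable on vertical lines, so $n$ is continuous on $(0,\infty)$. The same is then true of $n*n$.

For large $x$, (\ref{q}) gives $q(x)\ge c\int_1^2\bar q(x+y)\,dy$. In the limit $n(y)\ge cy^{-a}(n*n)(y)$. The set $\{n>0\}$ is thus open, closed under addition, and accumulates at $0$. Such a set is all of $(0,\infty)$, so $(n*n)(1)>0$.

However, (\ref{q}) and $q_j(x_j)\to0$ imply $\int_{x_j}^{x_j+W}\bar q_j\to0$ for each $W$. Take $x=x_j+W/2$ and $\eps=\eps_j$ in (\ref{fejer}). The left side has upper limit at most $C/W$, because $\bar q_j\le C$ and $k(y)\le C/y^2$. By (\ref{complex}) and dominated convergence, the right side tends to
$$
-\frac1{2\pi}\int e^{-iu}(G^2)'(1-iu)\,du=e^{-1}(n*n)(1)>0 .
$$
For large $W$ this is a contradiction. Hence $q\ge c$. \done

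\end{document}
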